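\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathbf U}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\tk}{\widetilde k}
\newcommand{\tK}{\widetilde K}
\newcommand{\TT}{\mathbf T}
\newcommand{\sk}{\mathsf k}
\newcommand{\I}{\mathbb I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\End}{\operatorname{End}}
\newcommand{\act}{\triangleright}

\begin{document}

\title[Braid group symmetries via conjugation]{Braid group symmetries on quasi-split $\imath$quantum groups via rank one conjugation}
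\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lu and Wang that quasi-split universal $\imath$quantum groups of Kac-Moody type admit relative braid group symmetries with closed formulas. Up to a rescaling, each symmetry is conjugation by an explicit operator on an integrable module: a Gaussian function of $B_i$ if $i=\tau i$, and a product of three $q$-exponentials and a Gaussian if $c_{i,\tau i}=0$. Neither Hall algebras, nor quasi $K$-matrices, nor a presentation of the $\imath$quantum group are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Lusztig constructs the braid group symmetries of a quantum group $\U$ in two steps \cite[Chapters 5, 37]{Lus93}. He defines an operator on integrable modules from one $\mathfrak{sl}_2$-triple, and then computes how it conjugates the Chevalley generators.

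For $\imath$quantum groups the automorphisms came first. Kolb and Pellegrini \cite{KP11} obtained them for many finite types with the help of a computer. For a quasi-split universal $\imath$quantum group $\tUi$ of Kac-Moody type, closed formulas were conjectured by Chen, Lu and Wang \cite{CLW21,CLW23}. They were proved by Lu and Wang \cite{LW22} for symmetric Cartan matrices with all $c_{j,\tau j}$ even. That proof realizes the automorphisms as reflection functors on $\imath$Hall algebras, counts extensions in rank two, and evaluates the resulting multiple sums.

Zhang \cite{Z23} found a second proof, valid in greater generality. It rests on Lusztig's symmetries of the Drinfeld double, the intertwining properties of quasi $K$-matrices from \cite{WZ23}, recursively defined root vectors, and the conversion of the recursions into divided power formulas. Wang and Zhang \cite{WZ25} later gave explicit rank one operators on modules, and showed that they are compatible with the automorphisms of \cite{WZ23,Z23}. A direct comparison with Lusztig's symmetries through $\imath$Hopf algebras is developed in \cite{CLPRW} and its prequel.

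\subsection{The goal}

Our purpose is to prove \cite[Theorems A and B]{LW22} directly from the definition of $\tUi$, taking the two steps in Lusztig's order. We allow any symmetrizable Cartan matrix and impose no parity condition. In this generality the statements are due to Zhang \cite{Z23}; our contribution is the proof.

We do not treat the braid relations or the case $c_{i,\tau i}=-1$, for which see \cite{Z23}, nor the identification with reflection functors. None of these is part of the two theorems.

\subsection{The main results}

The algebra $\tUi$, its generators $B_l,\tk_l^{\pm1}$ $(l\in\I)$ and the $\imath$divided powers $B^{(r)}_{i,\bar p}$ are recalled in Section~\ref{sec:prelim}. Throughout the paper we fix $e\in\{\pm1\}$ and $i\in\I$ such that either $i=\tau i$ or $c_{i,\tau i}=0$. The letter $j$ denotes a vertex different from $i$ and $\tau i$, and we write
\[
q=v_i^e,\qquad a=-c_{ij},\qquad b=-c_{\tau i,j},\qquad
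(\sk,\sk')=\begin{cases}(\tk_i,\tk_{\tau i})&\text{if }e=1,\\ (\tk_{\tau i},\tk_i)&\text{if }e=-1.\end{cases}
\]
The sums below run over the sets
\begin{align*}
\Lambda_{a,\bar p}&=\{(r,s,u)\in\N^3\mid r+s+2u=a,\text{ and }\bar r=\bar p\text{ if }u>0\}\qquad(\bar p\in\Z_2),\\
\Xi_{a,b}&=\{(r,r',s,s',u)\in\N^5\mid r+r'=a-u,\ s+s'=b-u\}.
\end{align*}

\begin{mainthm}\label{thm:A}
There is a $\Q(v)$-algebra automorphism $\TT''_{i,e}$ of $\tUi$ with the following values.
\begin{enumerate}
\item If $i=\tau i$, then for all $l\in\I$ and either $\bar p\in\Z_2$,
\begin{gather*}
\TT''_{i,e}(\tk_l)=(-qv_i\tk_i)^{-c_{il}}\tk_l,\qquad \TT''_{i,e}(B_i)=(-qv_i\tk_i)^{-1}B_i,\\
\TT''_{i,e}(B_j)=\sum_{\Lambda_{a,\bar p}}(-q)^{r+u}B^{(r)}_{i,\bar p}B_jB^{(s)}_{i,\bar p+\bar a}(v_i\tk_i)^u.
\end{gather*}
\item If $c_{i,\tau i}=0$, then for all $l\in\I$,
\begin{gather*}
\TT''_{i,e}(\tk_l)=\tk_i^{-c_{il}}\tk_{\tau i}^{-c_{\tau i,l}}\tk_l,\quad
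\TT''_{i,e}(B_i)=-\sk^{-1}B_{\tau i},\quad \TT''_{i,e}(B_{\tau i})=-B_i(\sk')^{-1},\\
\TT''_{i,e}(B_j)=\sum_{\Xi_{a,b}}(-1)^{r+s}q^{r-s+(r'-s)u}B_i^{(r)}B_{\tau i}^{(s')}B_jB_{\tau i}^{(s)}B_i^{(r')}(\sk')^u.
\end{gather*}
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thm:B}
The inverse $\TT'_{i,-e}$ of $\TT''_{i,e}$ agrees with $\TT''_{i,e}$ on every $\tk_l$, and has the following values on the other generators.
\begin{enumerate}
\item If $i=\tau i$, then $\TT'_{i,-e}(B_i)=(-qv_i\tk_i)^{-1}B_i$ and
\[
\TT'_{i,-e}(B_j)=\sum_{\Lambda_{a,\bar p}}(-q)^{r+u}B^{(s)}_{i,\bar p+\bar a}B_jB^{(r)}_{i,\bar p}(v_i\tk_i)^u.
\]
\item If $c_{i,\tau i}=0$, then $\TT'_{i,-e}(B_i)=-B_{\tau i}(\sk')^{-1}$, $\TT'_{i,-e}(B_{\tau i})=-\sk^{-1}B_i$ and
\[
\TT'_{i,-e}(B_j)=\sum_{\Xi_{a,b}}(-1)^{r+s}q^{r-s+(r'-s)u}\sk^uB_i^{(r')}B_{\tau i}^{(s)}B_jB_{\tau i}^{(s')}B_i^{(r)}.
\]
\end{enumerate}
\end{mainthm}

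For $v_i=v$ these are the formulas of \cite{LW22}, with the two sums in case (1) merged into one. They contain Lusztig's formulas as the terms with $u=0$.

Case (1) comes down to one scalar identity. For $n\in\Z$, let $\beta^{(r)}_{\bar p}(n)$ be the value of $B^{(r)}_{i,\bar p}$ at $B_i=[n]$ and $v_i\tk_i=1$.

\begin{mainthm}\label{thm:C}
Let $a\in\N$, $\bar p\in\Z_2$ and $m,n\in\Z$, with $m-n\in\{-a,-a+2,\dots,a\}$. Then
\[
\sum_{\Lambda_{a,\bar p}}(-q)^{r+u}\beta^{(r)}_{\bar p}(m)\,\beta^{(s)}_{\bar p+\bar a}(n)
=(-q)^{(a+m-n)/2}\,q^{\binom m2-\binom n2}.
\]
\end{mainthm}

\subsection{Our approach}

We let $\tUi$ act faithfully on an integrable module $M$. We then exhibit an invertible operator $\Gamma$ and a scalar $\xi$ such that the formulas of Theorems~\ref{thm:A} and~\ref{thm:B} are the values on generators of
\[
x\longmapsto \xi^{\deg x}\,\Gamma x\Gamma^{-1}\qquad\text{and}\qquad x\longmapsto \xi^{\deg x}\,\Gamma^{-1}x\Gamma ,
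\]
for a suitable grading. These maps are multiplicative, so there are no relations to check.

If $i=\tau i$, then $B_i$ is diagonalizable, its eigenvalues are proportional to the quantum integers $[n]$, and $B_j$ changes $n$ by at most $a$. We take for $\Gamma$ a Gaussian function of $n$, and the formulas become Theorem~\ref{thm:C}. No sum has to be evaluated to prove that identity: a divided difference in either variable lowers $a$ by one on both sides.

If $c_{i,\tau i}=0$, then $B_i$ and $B_{\tau i}$ generate a quantum $\mathfrak{sl}_2$, and $\Gamma$ is its Weyl element, written with three $q$-exponentials. The leftmost exponential does not affect the weight component that we need. Expanding the conjugation by the other two gives the formula of Theorem~\ref{thm:A}(2) term by term, with no cancellation beyond one Serre relation.

Several ingredients have earlier sources. Conjugation by an operator diagonal in the eigenspaces of a generator appears in Terwilliger's study of the $q$-Onsager algebra \cite{Te18}, which corresponds to $a=2$. That the symmetries are induced by rank one operators on modules is a main result of \cite{WZ25}; here it serves as their definition. Lemma~\ref{lem:spec} goes back to Koornwinder \cite{Ko93}. Carlini \cite{Ca23} used the adjoint action to prove the $\imath$Serre relations, and Lemma~\ref{lem:shift} uses it in a similar way. The divided difference is that of Askey and Wilson \cite{AW85}, and lowering rules like Lemma~\ref{lem:D} belong to its standard calculus; cf.\ \cite{IZ94}. The triple product is Saito's \cite{Sa94}. We prove what we need from these works. The only outside inputs are the $q$-binomial theorem and the textbook facts (L1)--(L3) in \S\ref{subsec:module}.

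\subsection{The organization}

Section~\ref{sec:prelim} fixes notation and constructs $M$. Section~\ref{sec:split} reduces the case $i=\tau i$ to Theorem~\ref{thm:C}, which is proved in Section~\ref{sec:identity}. Section~\ref{sec:diag} treats the case $c_{i,\tau i}=0$. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:sym}.

\section{Quantum groups and $\imath$quantum groups}\label{sec:prelim}

\subsection{Notations}

Let $(c_{lm})_{l,m\in\I}$ be a generalized Cartan matrix, and let $d_l$ be positive integers with $d_lc_{lm}=d_mc_{ml}$. Let $\tau$ be a permutation of $\I$ with $\tau^2=\mathrm{Id}$, $c_{\tau l,\tau m}=c_{lm}$ and $d_{\tau l}=d_l$. Let $v$ be an indeterminate and $v_l=v^{d_l}$. With $q=v_i^e$ as above, put
\[
[n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad [r]!=[1][2]\cdots[r],\qquad x^{(r)}=\frac{x^r}{[r]!}.
\]
These do not depend on $e$. We write $\binom n2=n(n-1)/2$ for every $n\in\Z$.

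For commuting $x,y$ and $b,N\in\N$, the $q$-binomial theorem reads
\begin{equation}\label{eq:binom}
\frac1{[N]!}\prod_{h=0}^{N-1}(x-q^{2h-b}y)=\sum_{r+s=N}(-1)^sq^{s(N-1-b)}x^{(r)}y^{(s)}.
\end{equation}
For an element $x$ of an algebra, let $L_x$ and $R_x$ be left and right multiplication by $x$, and set
\[
\Sigma_b(x)=\prod_{h=0}^{b}(L_x-q^{2h-b}R_x).
\]
This operator is also independent of $e$. By \eqref{eq:binom}, the equation $\Sigma_b(x)y=0$ is the quantum Serre relation $\sum_{r+s=b+1}(-1)^sx^{(r)}yx^{(s)}=0$.

\subsection{$\imath$Quantum groups}

The Drinfeld double $\tU$ is the $\Q(v)$-algebra generated by $E_l,F_l$ and commuting invertible elements $\tK_l,\tK'_l$ $(l\in\I)$. Its relations are the quantum Serre relations among the $E_l$ and among the $F_l$, together with
\begin{gather*}
[E_l,F_m]=\delta_{lm}\frac{\tK_l-\tK'_l}{v_l-v_l^{-1}},\qquad
\tK_lE_m=v_l^{c_{lm}}E_m\tK_l,\qquad \tK_lF_m=v_l^{-c_{lm}}F_m\tK_l,\\
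\tK'_lE_m=v_l^{-c_{lm}}E_m\tK'_l,\qquad \tK'_lF_m=v_l^{c_{lm}}F_m\tK'_l.
\end{gather*}
The universal $\imath$quantum group $\tUi$ is the subalgebra generated by
\[
B_l=F_l+E_{\tau l}\tK'_l,\qquad \tk_l=\tK_l\tK'_{\tau l},\qquad \tk_l^{-1}\qquad(l\in\I).
\]
For $i=\tau i$ the element $\tk_i$ is central. The $\imath$divided powers are defined, for $k\in\N$ and $\epsilon\in\{0,1\}$, by
\begin{align*}
B^{(2k+\epsilon)}_{i,\bar1}&=\frac{B_i^\epsilon}{[2k+\epsilon]!}\prod_{h=1}^k\big(B_i^2-v_i\tk_i[2h-1]^2\big),\\
B^{(2k+\epsilon)}_{i,\bar0}&=\frac{B_i^\epsilon}{[2k+\epsilon]!}\prod_{h=1}^k\big(B_i^2-v_i\tk_i[2h-2+2\epsilon]^2\big).
\end{align*}

Put $\partial_l=-c_{il}$ if $i=\tau i$, and $\partial_l=-c_{il}-c_{\tau i,l}$ otherwise, so that $\partial_{\tau l}=\partial_l$. We grade $\tU$ by $\deg E_l=0$ and $\deg F_l=\deg\tK_l=\deg\tK'_l=\partial_l$. Then $\tUi$ is a graded subalgebra, with
\begin{equation}\label{eq:deg}
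\deg B_l=\partial_l,\qquad \deg\tk_l=2\partial_l,\qquad \partial_i=\partial_{\tau i}=-2 .
\end{equation}

\subsection{A faithful module}\label{subsec:module}

Let $\U$ be the quantum group of \cite{Lus93} for the simply connected root datum. We denote by $K_l$ the element which Lusztig calls $\tilde K_l$. Thus $E_l,F_l,K_l,K_l^{-1}\in\U$ satisfy the relations listed above for $E_l,F_l,\tK_l,\tK'_l$. A weight module is integrable if all $E_l,F_l$ act locally nilpotently. We use the following standard facts.
\begin{itemize}
\item[(L1)] Multiplication $\U^-\otimes\U^0\otimes\U^+\to\U$ is bijective, $\U^0$ is the group algebra of the coroot lattice, and $\U^\pm$ are defined by the Serre relations \cite[\S3.2, \S33.1]{Lus93}.
\item[(L2)] An element of $\U$ which kills every integrable module is zero \cite[Proposition 3.5.4]{Lus93}.
\item[(L3)] An integrable module over quantum $\mathfrak{sl}_2$ is a direct sum of the simple modules $V(a)$ of highest weight $a\in\N$, and $V(a)$ embeds in $V(1)^{\otimes a}$.
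\end{itemize}

Let $\F$ be an algebraic closure of $\Q(v)(z_l\mid l\in\I)$, where the $z_l$ are indeterminates. Fix $v^{1/2}\in\F$, and let $\U_\F=\F\otimes_{\Q(v)}\U$. There is a $\Q(v)$-algebra homomorphism
\[
\tU\to\U_\F,\qquad E_l\mapsto z_lE_l,\quad F_l\mapsto F_l,\quad \tK_l\mapsto z_lK_l,\quad \tK'_l\mapsto z_lK_l^{-1}.
\]
It is injective. Indeed, $\tU$ is spanned by the products $x^-\tK^\mu(\tK')^\nu x^+$, where $\mu,\nu\in\Z^\I$ and $x^\pm$ run through monomial bases of $\U^\pm$. Their images $z^{\mu+\nu+\mathrm{wt}\,x^+}x^-K^{\mu-\nu}x^+$ are linearly independent over $\Q(v)$ by (L1).

By (L2), some direct sum of integrable $\U$-modules is faithful. Let $M$ be its extension of scalars to $\F$. From now on we regard
\[
\tUi\subset\U_\F\subset\End_\F(M),
\]
and $E_l,F_l$ denote the generators of $\U$. We then have
\[
B_l=f_l+g_l,\qquad f_l=F_l,\qquad g_l=z_lz_{\tau l}E_{\tau l}K_l^{-1},\qquad \tk_l=z_lz_{\tau l}K_lK_{\tau l}^{-1}.
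\]

\begin{lemma}\label{lem:fg}
We have $g_lf_m=v_l^{c_{lm}}f_mg_l$ whenever $m\ne\tau l$. For $l\in\{i,\tau i\}$ we have
\[
\Sigma_{-c_{lj}}(f_l)f_j=0,\qquad \Sigma_{-c_{lj}}(g_l)g_j=0.
\]
\end{lemma}

\begin{proof}
The first two relations are immediate from the relations of $\U$. Since $v_l^{c_{l,\tau j}}=v_j^{c_{j,\tau l}}$, the product $g_l^rg_jg_l^s$ equals $E_{\tau l}^rE_{\tau j}E_{\tau l}^sK_l^{-r-s}K_j^{-1}$ times a scalar which depends only on $r+s$. So the last relation is the Serre relation between $E_{\tau l}$ and $E_{\tau j}$.
\end{proof}

\section{Formula for a conjugation $(i=\tau i)$}\label{sec:split}

In this section $i=\tau i$, so $\tk_i$ is the scalar $z_i^2$. Choose $\kappa,t\in\F$ with $\kappa^2=v_i\tk_i$ and $t^2=-q$, and put
\[
\xi=\kappa t,\qquad \gamma(n)=t^nq^{\binom n2},\qquad M^n=\{w\in M\mid B_iw=\kappa[n]w\}\qquad(n\in\Z).
\]

\begin{theorem}\label{thm:split}
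We have $M=\bigoplus_{n\in\Z}M^n$. Let $\Gamma$ act on $M^n$ by $\gamma(n)$. For $x\in\{B_l,\tk_l\mid l\in\I\}$, the operators $\xi^{\deg x}\Gamma x\Gamma^{-1}$ and $\xi^{\deg x}\Gamma^{-1}x\Gamma$ are given by the formulas of Theorem~\ref{thm:A}(1) and Theorem~\ref{thm:B}(1), respectively.
\end{theorem}

\subsection{The eigenvalues of $B_i$}

Let $\U_i\subset\U_\F$ be the Hopf algebra generated by $E_i,F_i,K_i^{\pm1}$. Its usual coproduct satisfies $\Delta(K_i)=K_i\otimes K_i$ and
\begin{equation}\label{eq:Delta}
\Delta(x)=1\otimes x+x\otimes K_i^{-1}\qquad\text{for }x\in\{f_i,g_i,B_i\}.
\end{equation}
For $n\in\Z$ put $B^{[n]}=B_i+\kappa[n]K_i^{-1}$.

\begin{lemma}\label{lem:spec}
The element $B^{[n]}$ is diagonalizable on $V(a)$. Its eigenvalues have the form $\kappa[m]$ with $m-n\in\{-a,-a+2,\dots,a\}$.
\end{lemma}

\begin{proof}
The case $a=0$ is clear. On $V(1)$ the matrix of $B^{[n]}$ is
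\[
\begin{pmatrix}\kappa[n]v_i^{-1}&\kappa^2\\ 1&\kappa[n]v_i\end{pmatrix}.
\]
Its trace is $\kappa([n+1]+[n-1])$ and its determinant is $\kappa^2[n+1][n-1]$. So it has the two distinct eigenvalues $\kappa[n\pm1]$.

By \eqref{eq:Delta}, $\Delta(B^{[n]})=1\otimes B_i+B^{[n]}\otimes K_i^{-1}$. Hence if $B^{[n]}w=\kappa[m]w$, then $B^{[n]}(w\otimes w')=w\otimes B^{[m]}w'$. The assertion follows for $V(1)^{\otimes a}$ by induction on $a$, and so for its submodule $V(a)$.
\end{proof}

The elements $\kappa[n]$ are distinct. Thus (L3) and the case $n=0$ of the lemma give $M=\bigoplus_nM^n$.

\subsection{The action of $B_j$}

\begin{lemma}\label{lem:shift}
The space $B_jM^n$ lies in the sum of the $M^m$ with $m-n\in\{-a,-a+2,\dots,a\}$.
\end{lemma}

\begin{proof}
Let $\U_i$ act on $\U_\F$ by $x\act y=\sum x_{(2)}y\,S^{-1}(x_{(1)})$, where $S$ is the antipode. By \eqref{eq:Delta},
\[
K_i\act y=K_iyK_i^{-1},\qquad x\act y=xy-(K_i^{-1}yK_i)x\quad\text{for }x\in\{f_i,g_i,B_i\}.
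\]
The elements $f_j$ and $g_j$ have weights $a$ and $-a$, and Lemma~\ref{lem:fg} says that
\begin{alignat*}{2}
g_i\act f_j&=0,&\qquad f_i^{a+1}\act f_j&=\Sigma_a(f_i)f_j=0,\\
f_i\act g_j&=0,&\qquad g_i^{a+1}\act g_j&=\Sigma_a(g_i)g_j=0.
\end{alignat*}
So each of $f_j,g_j$ generates a copy of $V(a)$. By Lemma~\ref{lem:spec}, $B_j=f_j+g_j$ is a sum of elements $y$ with $B^{[n]}\act y=\kappa[m]y$ and $m$ in the stated range. For such a $y$ and $w\in M^n$,
\[
B_iyw=(B_i\act y)w+(K_i^{-1}yK_i)B_iw=(B^{[n]}\act y)w=\kappa[m]\,yw.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}

The elements $\tk_l$ and $B_i$ commute with $B_i$, hence with $\Gamma$. Their formulas follow from \eqref{eq:deg} and $\xi^2=-qv_i\tk_i$.

Let $P_{a,\bar p}(m,n)$ be the left side of Theorem~\ref{thm:C}. That theorem states that
\begin{equation}\label{eq:PQ}
P_{a,\bar p}(m,n)=t^a\,\frac{\gamma(m)}{\gamma(n)}\qquad\text{if }m-n\in\{-a,-a+2,\dots,a\}.
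\end{equation}
Take $w\in M^n$ and write $B_jw=\sum_mw_m$ with $w_m\in M^m$. The element $B^{(r)}_{i,\bar p}$ acts on $M^m$ by $\kappa^r\beta^{(r)}_{\bar p}(m)$. So by Lemma~\ref{lem:shift} and \eqref{eq:PQ}, the sum in Theorem~\ref{thm:A}(1) sends $w$ to
\[
\sum_m\kappa^aP_{a,\bar p}(m,n)\,w_m=\xi^a\sum_m\frac{\gamma(m)}{\gamma(n)}\,w_m=\xi^a\,\Gamma B_j\Gamma^{-1}w.
\]
Likewise the sum in Theorem~\ref{thm:B}(1) sends $w$ to $\sum_m\kappa^aP_{a,\bar p}(n,m)w_m=\xi^a\Gamma^{-1}B_j\Gamma w$. As $\deg B_j=a$, it only remains to prove \eqref{eq:PQ}, which we do next. \qed

\section{A quantum binomial identity}\label{sec:identity}

\subsection{Divided differences}

Put $\pi_r(n)=[n+r-1][n+r-3]\cdots[n-r+1]$, a product of $r$ factors. Since $[n]^2-[h]^2=[n+h][n-h]$, we have $\beta^{(0)}_{\bar p}=1$ and, for $r\ge1$,
\begin{equation}\label{eq:beta}
[r]!\,\beta^{(r)}_{\bar p}(n)=\begin{cases}\pi_r(n)&\text{if }\bar r\ne\bar p,\\ [n]\,\pi_{r-1}(n)&\text{if }\bar r=\bar p.\end{cases}
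\end{equation}
For a function $\varphi:\Z\to\F$ define
\[
(D\varphi)(n)=\frac{\varphi(n+1)-\varphi(n-1)}{q^n+q^{-n}}.
\]

\begin{lemma}\label{lem:D}
We have $D\beta^{(r)}_{\bar p}=\beta^{(r-1)}_{\bar p+\bar1}$, where $\beta^{(-1)}_{\bar p}=0$. Moreover, $D\gamma=t\gamma$ and $D(1/\gamma)=t^{-1}/\gamma$.
\end{lemma}

\begin{proof}
The case $r=0$ is trivial, and $\beta^{(1)}_{\bar p}(n)=[n]$ for both parities. For $r\ge1$ we have $\pi_r(n\pm1)=[n\pm r]\pi_{r-1}(n)$. By \eqref{eq:beta}, the first claim therefore follows from
\begin{align*}
[n+r]-[n-r]&=(q^n+q^{-n})[r],\\
[n+1][n+r-1]-[n-1][n-r+1]&=(q^n+q^{-n})[n][r].
\end{align*}
The first identity covers $\bar r\neq\bar p$ and $r=1$, and the second covers $\bar r=\bar p$ with $r\ge2$. The claims about $\gamma$ follow from $\gamma(n\pm1)=\pm tq^{\pm n}\gamma(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Put $Z_{a,\bar p}(m,n)=P_{a,\bar p}(m,n)-t^a\gamma(m)/\gamma(n)$ and
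\[
\Omega_{a,\bar p}=\{(m,n)\in\Z^2\mid \bar m=\bar p,\ \bar n=\bar p+\bar a,\ |m-n|\le a\}.
\]
We first show by induction on $a$, for both parities at once, that $Z_{a,\bar p}$ vanishes on $\Omega_{a,\bar p}$. This is clear for $a=0$, so let $a\ge1$.

Lowering $s$ by one identifies the triples in $\Lambda_{a,\bar p}$ having $s\geq1$ with $\Lambda_{a-1,\bar p}$. Lowering $r$ by one identifies those having $r\geq 1$ with $\Lambda_{a-1,\bar p+\bar1}$. Applying Lemma~\ref{lem:D} in each variable, we get
\[
D_nZ_{a,\bar p}=Z_{a-1,\bar p},\qquad D_mZ_{a,\bar p}=-q\,Z_{a-1,\bar p+\bar1}.
\]
If both points $(m,n\pm1)$ lie in $\Omega_{a,\bar p}$, then $(m,n)\in\Omega_{a-1,\bar p}$. If both points $(m\pm1,n)$ do, then $(m,n)\in\Omega_{a-1,\bar p+\bar1}$. By the induction hypothesis, $Z_{a,\bar p}$ is thus unchanged by a step $(\pm2,0)$ or $(0,\pm2)$ inside $\Omega_{a,\bar p}$. Since $a\ge1$, such steps connect the strip $\Omega_{a,\bar p}$. Hence $Z_{a,\bar p}$ is constant on it.

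To find the constant, take the point of $\Omega_{a,\bar p}$ with $m,n\in\{0,1\}$. By \eqref{eq:beta}, $\beta^{(r)}_{\bar m}(m)$ is $1$ for $r\le m$ and $0$ for $r>m$, and similarly for $n$. So only triples with $r\le m$ and $s\le n$ contribute. Since $r+s\equiv m+n\pmod2$, either $(r,s)=(m,n)$, or $m=n=1$ and $r=s=0$. In the latter case $\bar r\neq\bar p$ and $u=a/2>0$, which is excluded. Therefore
\[
P_{a,\bar p}(m,n)=(-q)^{m+(a-m-n)/2}=t^{a+m-n}=t^a\gamma(m)/\gamma(n),
\]
and the constant is $0$.

Finally, fix $d\in\{-a,-a+2,\dots,a\}$. As $\gamma(n+d)/\gamma(n)=t^dq^{\binom d2}q^{dn}$, the function $Z_{a,\bar p}(n+d,n)$ is a Laurent polynomial in $q^n$. It vanishes for all $n$ of one parity, hence for all $n$. This proves \eqref{eq:PQ} and Theorem~\ref{thm:C}. \qed

\section{Formula for a conjugation $(i\ne\tau i)$}\label{sec:diag}

In this section $c_{i,\tau i}=0$. Choose $\xi\in\F$ with $\xi^2=z_iz_{\tau i}$.

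\begin{theorem}\label{thm:diag}
Let $\Gamma$ be the invertible operator defined in \eqref{eq:Gamma} below. For $x\in\{B_l,\tk_l\mid l\in\I\}$, the operators $\xi^{\deg x}\Gamma x\Gamma^{-1}$ and $\xi^{\deg x}\Gamma^{-1}x\Gamma$ are given by the formulas of Theorem~\ref{thm:A}(2) and Theorem~\ref{thm:B}(2), respectively.
\end{theorem}

\subsection{An $\mathfrak{sl}_2$-triple}

Let $H=K_iK_{\tau i}^{-1}$, and write $M=\bigoplus_{\lambda\in\Z}M_\lambda$, where $H$ acts on $M_\lambda$ by $v_i^\lambda$. An operator has \emph{weight} $k$ if it maps each $M_\lambda$ into $M_{\lambda+k}$. Thus $B_l$ has weight $c_{\tau i,l}-c_{il}$. Put
\[
E=\xi^{-1}B_{\tau i},\qquad F=\xi^{-1}B_i,\qquad K=H^e,\qquad\text{so that}\quad \sk=\xi^2K,\quad \sk'=\xi^2K^{-1}.
\]
Then $E$ and $F$ have weights $2$ and $-2$, and $K$ acts on $M_\lambda$ by $q^\lambda$. Half-integer powers of $H$ and $K$ are defined using $v^{1/2}$. Since $c_{i,\tau i}=0$,
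\[
[E,F]=[E_i,F_i]K_{\tau i}^{-1}-[E_{\tau i},F_{\tau i}]K_i^{-1}=\frac{K-K^{-1}}{q-q^{-1}}.
\]
For $l\in\{i,\tau i\}$, the operators $f_l,g_l$ are locally nilpotent and satisfy $g_lf_l=v_i^2f_lg_l$. Hence $E$ and $F$ are locally nilpotent.

\begin{lemma}\label{lem:Serre}
We have $\Sigma_b(E)B_j=0$.
\end{lemma}

\begin{proof}
Let $l=\tau i$. If $y$ is a combination of words with one letter $f_j$ and $h$ letters $f_l$, then $g_ly=v_i^{2h-b}yg_l$ by Lemma~\ref{lem:fg}. So
\[
(L_{B_l}-v_i^{2h-b}R_{B_l})y=(L_{f_l}-v_i^{2h-b}R_{f_l})y.
\]
Using this for $h=0,1,\dots,b$ in turn gives $\Sigma_b(B_l)f_j=\Sigma_b(f_l)f_j=0$.

If $y$ is a combination of words with one letter $g_j$ and $h$ letters $g_l$, then $f_ly=v_i^{b-2h}yf_l$. Applying the factors in the opposite order gives $\Sigma_b(B_l)g_j=\Sigma_b(g_l)g_j=0$.
\end{proof}

\subsection{The Weyl element}

For a locally nilpotent operator $x$, put $\exp_q(x)=\sum_{r\ge0}q^{-\binom r2}x^{(r)}$. By \eqref{eq:binom} with $b=0$, its inverse is $\exp_{q^{-1}}(-x)$, and for any operator $Y$,
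\begin{equation}\label{eq:Ad}
\begin{split}
\exp_q(x)\,Y\exp_q(x)^{-1}&=\sum_{N\ge0}q^{-\binom N2}\sum_{r+s=N}(-1)^sq^{s(N-1)}x^{(r)}Yx^{(s)}\\
&=\sum_{N\ge0}\frac{q^{-\binom N2}}{[N]!}\prod_{h=0}^{N-1}(L_x-q^{2h}R_x)\,Y.
\end{split}
\end{equation}
These sums are finite on each vector. Let $G$ act on $M_\lambda$ by $q^{\binom{\lambda+1}2}$, and define
\begin{equation}\label{eq:Gamma}
\begin{gathered}
A_1=\exp_q(q^{-1}EK^{-1}),\qquad A_2=\exp_q(-F),\qquad A_3=\exp_q(qEK),\\
A=A_1A_2A_3,\qquad \Gamma=AG.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:flip}
We have $AK^{-1}A^{-1}=K$. Hence $A$ and $\Gamma$ map $M_\lambda$ onto $M_{-\lambda}$.
\end{lemma}

\begin{proof}
Put $E'=(q-q^{-1})E$. It suffices to prove that
\[
A_3K^{-1}A_3^{-1}=K^{-1}+E',\qquad A_2(K^{-1}+E')=(K+E')A_2,\qquad A_1^{-1}KA_1=K+E'.
\]
For $x=qEK$ we have $(L_x-R_x)K^{-1}=E'$ and $(L_x-q^2R_x)E'=0$. So the first identity follows from \eqref{eq:Ad}. The third is the first with $(q,E,K)$ replaced by $(q^{-1},-E,K^{-1})$. For the second, the relation $[E',F]=K-K^{-1}$ gives
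\[
[E',F^{(r)}]=q^{r-1}\big(KF^{(r-1)}-F^{(r-1)}K^{-1}\big)\qquad(r\ge1).
\]
Multiplying by $(-1)^rq^{-\binom r2}$ and summing over $r$, we get $[E',A_2]=A_2K^{-1}-KA_2$.
\end{proof}

\subsection{Conjugation by $\Gamma$}

The next proposition uses only the $\mathfrak{sl}_2$-relations and the local nilpotence of $E$ and $F$.

\begin{proposition}\label{prop:conj}
Let $a,b\in\N$ be arbitrary, and let $X$ be an operator of weight $a-b$ with $\Sigma_b(E)X=0$. Then
\begin{align}
\Gamma X\Gamma^{-1}&=\sum_{\Xi_{a,b}}(-1)^{r+s}q^{r-s+(r'-s)u}F^{(r)}E^{(s')}XE^{(s)}F^{(r')}K^{-u},\label{eq:conj1}\\
\Gamma^{-1}X\Gamma&=\sum_{\Xi_{a,b}}(-1)^{r+s}q^{r-s+(r'-s)u}K^{u}F^{(r')}E^{(s)}XE^{(s')}F^{(r)}.\label{eq:conj2}
\end{align}
\end{proposition}

\begin{proof}
Put $k=a-b$ and $Y=XK^{a/2-b}$. Then $GXG^{-1}=q^{\binom{k+1}2}XK^k=q^{\binom{k+1}2}YK^{a/2}$. So by Lemma~\ref{lem:flip},
\begin{equation}\label{eq:step1}
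\Gamma X\Gamma^{-1}=q^{\binom{k+1}2}\,(AYA^{-1})\,K^{-a/2},
\end{equation}
and $AYA^{-1}$ has weight $-k$. The operators $A_1^{\pm1}$ are $1$ plus terms of positive weight. Therefore $AYA^{-1}$ is the weight $-k$ component of
\[
A_1^{-1}(AYA^{-1})A_1=A_2(A_3YA_3^{-1})A_2^{-1}.
\]
We compute this component by applying \eqref{eq:Ad} twice.

For $x=qEK$ we have $x^{(s)}=q^{s^2}E^{(s)}K^s$. Hence, for $s+s'=m$,
\[
x^{(s')}Yx^{(s)}=q^{m^2+mk-sb}E^{(s')}XE^{(s)}K^{m+a/2-b}.
\]
It follows that
\[
A_3YA_3^{-1}=\sum_{m\ge0}q^{\binom{m+1}2+mk}X_mK^{m+a/2-b},\qquad
X_m=\sum_{s+s'=m}(-1)^sq^{s(m-1-b)}E^{(s')}XE^{(s)}.
\]
By \eqref{eq:binom} and the hypothesis $\Sigma_b(E)X=0$, we have $X_m=0$ for $m>b$.

Write $m=b-u$ with $0\le u\le b$. The operator $X_m$ has weight $k+2m$. To reach weight $-k$, the conjugation by $A_2$ must supply exactly $n=m+k=a-u$ factors $F$; in particular $u\leq a$. By \eqref{eq:Ad}, the weight $-k$ component of $A_2X_mK^{a/2-u}A_2^{-1}$ is
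\begin{multline*}
q^{-\binom n2}\sum_{r+r'=n}(-1)^rq^{r'(n-1)}F^{(r)}X_mK^{a/2-u}F^{(r')}\\
=q^{-\binom{n+1}2}\sum_{r+r'=n}(-1)^rq^{r+r'u}F^{(r)}X_mF^{(r')}K^{a/2-u}.
\end{multline*}
Insert this into \eqref{eq:step1}. The scalar factors cancel, because $\binom{k+1}2+\binom{m+1}2+mk=\binom{n+1}2$. Since $s(m-1-b)=-s-su$, what remains is \eqref{eq:conj1}.

Now replace $(q,E,F,K)$ by $(q^{-1},-E,-F,K^{-1})$. This preserves the relations, the spaces $M_\lambda$ and the hypothesis on $X$. It turns $A$ into $A^{-1}$ and $G$ into $G^{-1}$, so \eqref{eq:conj1} also computes conjugation by $A^{-1}G^{-1}$. By Lemma~\ref{lem:flip}, $\Gamma^{-1}=G^{-1}A^{-1}=(A^{-1}G^{-1})K$. Hence
\[
\Gamma^{-1}X\Gamma=(-q)^k\sum_{\Xi_{a,b}}(-1)^{r+s}q^{-r+s-(r'-s)u}F^{(r)}E^{(s')}XE^{(s)}F^{(r')}K^{u}.
\]
Moving $K^u$ to the left produces a factor $q^{ku}$. As $k=r+r'-s-s'$, the coefficient becomes $(-1)^{r'+s'}q^{r'-s'+(r-s')u}$. Exchanging $r\leftrightarrow r'$ and $s\leftrightarrow s'$ gives \eqref{eq:conj2}.
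\end{proof}

\subsection{Proof of Theorem~\ref{thm:diag}}

By Lemma~\ref{lem:Serre}, Proposition~\ref{prop:conj} applies to $X=B_j$. Multiply \eqref{eq:conj1} and \eqref{eq:conj2} by $\xi^{\deg B_j}=\xi^{a+b}$. Since $\xi F=B_i$, $\xi E=B_{\tau i}$, $\xi^2K=\sk$ and $\xi^2K^{-1}=\sk'$, we obtain the two formulas for $B_j$.

The proposition also applies to $X=E$ with $(a,b)=(2,0)$, and to $X=F$ with $(a,b)=(0,2)$. For the latter, note that $(L_E-R_E)F=(K-K^{-1})/(q-q^{-1})$ and $(L_E-q^{\mp2}R_E)K^{\pm1}=0$. Formula \eqref{eq:conj1} gives
\begin{align*}
\Gamma E\Gamma^{-1}&=\tfrac1{[2]}(R_F-q^2L_F)(R_F-L_F)E=-FK,\\
\Gamma F\Gamma^{-1}&=\tfrac1{[2]}(L_E-q^{-2}R_E)(L_E-R_E)F=-K^{-1}E.
\end{align*}
Together with $\Gamma^{-1}K\Gamma=K^{-1}$, these imply $\Gamma^{-1}F\Gamma=-EK$ and $\Gamma^{-1}E\Gamma=-K^{-1}F$. As $\deg B_i=\deg B_{\tau i}=-2$, the formulas for $B_i$ and $B_{\tau i}$ follow.

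Finally, let $l\in\I$ and $\mu=c_{\tau i,l}-c_{il}$. Then $\tk_lF=v_i^\mu F\tk_l$ and $\tk_lE=v_i^{-\mu}E\tk_l$. So $\tk_lH^{\mu/2}$ has weight $0$ and commutes with $E$ and $F$, hence with $\Gamma$. By Lemma~\ref{lem:flip}, $\Gamma^{\pm1}\tk_l\Gamma^{\mp1}=H^\mu\tk_l$. Since $\tk_i=\xi^2H$ and $\tk_{\tau i}=\xi^2H^{-1}$, we have $\xi^{2\partial_l}H^\mu=\tk_i^{-c_{il}}\tk_{\tau i}^{-c_{\tau i,l}}$, as required. \qed

\section{Symmetries of $\imath$quantum groups}\label{sec:sym}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Take $\Gamma$ and $\xi$ from Section~\ref{sec:split} if $i=\tau i$, and from Section~\ref{sec:diag} otherwise. Define $\Q(v)$-linear maps $\Phi_\pm:\tUi\to\End_\F(M)$ by
\[
\Phi_\pm(x)=\xi^{\deg x}\,\Gamma^{\pm1}x\,\Gamma^{\mp1}\qquad\text{for homogeneous }x.
\]
They are algebra homomorphisms, since $\tUi$ is graded.

By Theorems~\ref{thm:split} and~\ref{thm:diag}, the values of $\Phi_+$ and $\Phi_-$ on $B_l$ and $\tk_l$ are those listed in Theorems~\ref{thm:A} and~\ref{thm:B}. These values lie in $\tUi$, and the $\Phi_\pm(\tk_l)$ are invertible there. So $\Phi_\pm$ are endomorphisms of $\tUi$.

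By \eqref{eq:deg}, the formulas send a generator of degree $d$ to an element of degree $-d$. For instance, the terms of $\Phi_\pm(B_j)$ have degree $a-2(r+s)-4u=-a$ in case (1), and degree $a+b-2(a-u)-2(b-u)-4u=-(a+b)$ in case (2). Hence $\Phi_\pm$ negate all degrees, and for homogeneous $x$,
\[
\Phi_\mp\Phi_\pm(x)=\xi^{-\deg x}\,\Gamma^{\mp1}\big(\xi^{\deg x}\,\Gamma^{\pm1}x\,\Gamma^{\mp1}\big)\Gamma^{\pm1}=x.
\]
Thus $\TT''_{i,e}=\Phi_+$ and $\TT'_{i,-e}=\Phi_-$ are mutually inverse automorphisms of $\tUi$.
\end{proof}

\begin{remark}
In \cite{LW22}, three of the four symmetries are obtained from $\TT''_{i,1}$ by conjugating with a bar involution $\psi_\imath$ and an anti-involution $\sigma_\imath$. We have constructed all four directly. They have the same values on generators as those of \cite{LW22}, so they are the same automorphisms.
\end{remark}

\begin{thebibliography}{CLPRW}

\bibitem[AW85]{AW85} R. Askey and J. Wilson, {\em Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials}, Mem. Amer. Math. Soc. {\bf 54} (1985), no. 319.

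\bibitem[Ca23]{Ca23} Z. Carlini, {\em A new approach to the $\imath$Serre and Serre-Lusztig relations for $\imath$quantum groups}, arXiv:2301.00941.

\bibitem[CLPRW]{CLPRW} J. Chen, M. Lu, X. Pan, S. Ruan and W. Wang, {\em iQuantum groups and iHopf algebras II: dual canonical bases}, arXiv:2601.00524.

\bibitem[CLW21]{CLW21} X. Chen, M. Lu and W. Wang, {\em Serre-Lusztig relations for $\imath$quantum groups}, Commun. Math. Phys. {\bf 382} (2021), 1015--1059.

\bibitem[CLW23]{CLW23} X. Chen, M. Lu and W. Wang, {\em Serre-Lusztig relations for $\imath$quantum groups III}, J. Pure Appl. Algebra (2023), arXiv:2106.06888.

\bibitem[IZ94]{IZ94} M.E.H. Ismail and R. Zhang, {\em Diagonalization of certain integral operators}, Adv. Math. {\bf 109} (1994), 1--33.

\bibitem[KP11]{KP11} S. Kolb and J. Pellegrini, {\em Braid group actions on coideal subalgebras of quantized enveloping algebras}, J. Algebra {\bf 336} (2011), 395--416.

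\bibitem[Ko93]{Ko93} T.H. Koornwinder, {\em Askey-Wilson polynomials as zonal spherical functions on the $SU(2)$ quantum group}, SIAM J. Math. Anal. {\bf 24} (1993), 795--813.

\bibitem[LW22]{LW22} M. Lu and W. Wang, {\em Braid group symmetries on quasi-split $\imath$quantum groups via $\imath$Hall algebras}, Selecta Math. {\bf 28} (2022).

\bibitem[Lus93]{Lus93} G. Lusztig, Introduction to Quantum Groups, Birkh\"auser, Boston, 1993.

\bibitem[Sa94]{Sa94} Y. Saito, {\em PBW basis of quantized universal enveloping algebras}, Publ. Res. Inst. Math. Sci. {\bf 30} (1994), 209--232.

\bibitem[Te18]{Te18} P. Terwilliger, {\em The Lusztig automorphism of the $q$-Onsager algebra}, J. Algebra {\bf 506} (2018), 56--75.

\bibitem[WZ23]{WZ23} W. Wang and W. Zhang, {\em An intrinsic approach to relative braid group symmetries on $\imath$quantum groups}, Proc. Lond. Math. Soc. {\bf 127} (2023), arXiv:2201.01803.

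\bibitem[WZ25]{WZ25} W. Wang and W. Zhang, {\em Relative braid group symmetries on modified iquantum groups and their modules}, arXiv:2508.12041.

\bibitem[Z23]{Z23} W. Zhang, {\em Relative braid group symmetries on $\imath$quantum groups of Kac-Moody type}, Selecta Math. {\bf 29} (2023), arXiv:2209.12860.

\end{thebibliography}
\end{document}
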